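\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\w{\cdot}t}
\newcommand{\bwt}{\bar\w{\cdot}t}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mc}{\mathfrak c}
\newcommand{\mh}{\mathfrak h}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\muk}{\mathfrak u}
\newcommand{\mw}{\mathfrak w}
\newcommand{\mA}{\mathcal A}
\newcommand{\mK}{\mathcal K}
\newcommand{\mP}{\mathcal P}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mU}{\mathcal U}
\newcommand{\merg}{\mathfrak M_{\rm erg}}
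\newcommand{\minv}{\mathfrak M_{\rm inv}}

\begin{document}
\title[All the bifurcation diagrams of d-concave ODEs]
{Classification and realization of the bifurcation diagrams of scalar nonautonomous d-concave ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the loss-of-hyperbolicity bifurcation diagrams of $x'=f(t,x)+\lb$ over the hull of a coercive d-concave map $f$. They form three explicit families, and every member of each family occurs. This includes the case left undescribed by Due\~nas, N\'u\~nez and Obaya. There are never more than two jump bifurcation points, and we list their possible positions. Over an arbitrary minimal flow we prescribe the set of parameters without hyperbolic copies of the base, using cubic polynomials. Any set of at most $k$ points is obtained if the flow has $k$ ergodic measures, which is optimal, and any compact set is obtained if it has uncountably many.
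\end{abstract}
\maketitle

\section{Introduction}
The bifurcation diagram of an autonomous scalar equation records how its hyperbolic equilibria depend on a parameter. For a nonautonomous problem
\begin{equation}\label{eq:1}
 x'=f(t,x)+\lb\,,\qquad\lb\in\R\,,
\end{equation}
one passes to the hull $\W$ of $f$, a compact metric space on which time translation defines a transitive flow. The equilibria are then replaced by the hyperbolic copies of $\W$. These are arranged in branches, whose endpoints are the loss-of-hyperbolicity bifurcation points. Those at which the upper or lower bounded solution moves by a definite amount for all large times are the jump bifurcation points, which are the ones associated with critical transitions. We ask which configurations of branches and jumps are possible when $f$ is coercive and d-concave, that is, when $f_x$ is concave in $x$.

The theory is due to Due\~nas, N\'u\~nez and Obaya. They treat minimal hulls in \cite{dno1}, tracking and tipping between a past and a future with three hyperbolic solutions in \cite{dno3,dno4}, and the double saddle-node diagram over a general base in \cite{dno5}. The closest work is \cite{dno7}, where the two notions of bifurcation point are defined. Let $\lb_l^*$ and $\lb_u^*$ be the parameters at which the branches coming from $-\infty$ and $+\infty$ end. The problem is divided there into the cases {\bf p1}, {\bf p2} and {\bf p3}, given by $\lb_u^*<\lb_l^*$, $\lb_u^*=\lb_l^*$ and $\lb_u^*>\lb_l^*$. The first two are analyzed in detail. For the third, a full description is regarded as unattainable, and an example with a nonminimal hull is given. In that case the jump points are shown to lie in $[\lb_l^*,\lb_u^*]$, and to be endpoints of this interval under an additional hyperbolicity hypothesis \cite[Theorem 4.14]{dno7}.

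We give the full description in all cases, and without the growth condition {\bf d5} of \cite{dno7}. By Theorem \ref{th:class}, every diagram belongs to one of three families, which are parametrized by a closed set $N\subseteq\R$, by such a set and two numbers, and by four numbers. Theorem \ref{th:jump} gives a necessary and sufficient condition for a jump. It also shows that there are two jump points in the third family and at most one in the other two. Theorem \ref{th:real} shows that every diagram and every position of the jumps allowed by these results does occur. Thus the list cannot be shortened.

The hulls in Theorem \ref{th:real} are in general not minimal, and one might expect recurrent equations to have much simpler diagrams. Theorem \ref{th:min} and Corollary \ref{coro:min} show that this depends on the ergodic measures. Over every minimal flow with uncountably many of them, any compact set is the set of parameters without hyperbolic copies for some equation $x'=-x^3+p(\wt)\,x+q(\wt)+\lb$. Over every minimal flow with exactly $k$ of them, the attainable sets are those with at most $k$ points. In particular, {\bf p3} occurs over each minimal flow that is not uniquely ergodic. One refinement is left open: we do not find all the attainable sets for a prescribed minimal flow whose set of ergodic measures is countably infinite and not closed.

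The classification combines the concavity estimates of \cite{tineo,dno1,dno4} with Conley's theorem that a limit set has no proper attractor \cite{conley}. The construction over minimal flows proceeds by successive perturbations along long orbit segments, a method familiar for linear cocycles \cite{bochi}. The segments are selected by a continuous-time version of the tower function of Lindenstrauss \cite{lind}.

Section \ref{sec:2} fixes the setting and states the results that we quote. Section \ref{sec:3} deals with bases without proper attractors. Section \ref{sec:4} contains the classification, and Section \ref{sec:5} the examples that realize it. Section \ref{sec:6} is devoted to minimal flows.

\section{Preliminaries and some previous results}\label{sec:2}
Let $(t,\w)\mapsto\wt$ be a continuous flow on a compact metric space $\W$. Its sets of invariant and ergodic probability measures, $\minv$ and $\merg$, carry the weak$^*$ topology. The family
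\begin{equation}\label{eq:fam}
 x'=\mh(\wt,x)+\lb\,,\qquad\w\in\W\,,
\end{equation}
induces a local skewproduct flow $\tau_\lb(t,\w,x)=(\wt,v_\lb(t,\w,x))$. We always assume the following conditions of \cite{dno7}:
\begin{itemize}
\item[\bf d1] $\mh$, $\mh_x$ and $\mh_{xx}$ are continuous on $\W\times\R$;
\item[\bf d2] $\mh(\w,x)\to\mp\infty$ as $x\to\pm\infty$, uniformly on $\W$;
\item[\bf d3] for each $m\in\merg$, the map $\mh_x(\w,\cdot)$ is concave for $m$-a.e.\ $\w$;
\item[\bf d4] for each $m\in\merg$ and each compact interval $J$, the map $\mh_{xx}(\w,\cdot)$ is strictly decreasing on $J$ for $\w$ in a set of positive measure $m$.
\end{itemize}
The next one is assumed only where indicated:
\begin{itemize}
\item[\bf d5] $\mh_x(\w,x)\to-\infty$ as $|x|\to\infty$, uniformly on a set of full measure for every $m\in\merg$.
\end{itemize}
The letter $K$ denotes a nonempty compact connected invariant subset of $\W$. All the conditions pass to $K$. They are also preserved by the change $(x,\lb)\mapsto(-x,-\lb)$, to which the word ``symmetric'' refers.

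\subsection{Equilibria, copies of the base and branches}
An \emph{equilibrium} is a map $\mb$ such that $t\mapsto\mb(\wt)$ solves \eqref{eq:fam} for every $\w$ in its domain. The graph $\{\mb\}$ of a continuous equilibrium on $K$ is a \emph{copy} of $K$; we often identify it with $\mb$. A copy is \emph{attractive} (resp.\ \emph{repulsive}) if it is uniformly exponentially stable on the fiber as $t\to\infty$ (resp.\ $t\to-\infty$), and \emph{hyperbolic} in either case. A \emph{sheet} over an open set $U\subseteq\R$ is a continuous map $U\to C(K,\R)$ that assigns to each $\lb$ a hyperbolic copy for $\tau_\lb$. It is a \emph{branch} if $U$ is an interval. We use the following known facts.
\begin{itemize}
\item[(F1)] Forward semiorbits are bounded. The bounded orbits form the global attractor $\mA_\lb=\{(\w,x)\mid\ml_\lb(\w)\le x\le\muk_\lb(\w)\}$. The equilibria $\ml_\lb$ and $\muk_\lb$ are respectively lower and upper semicontinuous in $\w$, and left- and right-continuous in $\lb$. Both increase strictly with $\lb$. See \cite[Proposition 5.5]{dno4} and \cite[Proposition 4.2]{dno5}. Under {\bf d5}, $\mA_\lb$ is an attractive copy for large $|\lb|$ \cite[Theorem 4.1]{dno7}.
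\item[(F2)] Each hyperbolic copy lies on a branch of copies of the same type, with a locally uniform radius of stability \cite[Theorem 3.3]{dno7}. Hence two branches that meet agree on their common domain.
\item[(F3)] The $\tau_\lb$-ergodic measures projecting onto $m\in\merg$ correspond to the bounded $m$-measurable equilibria $\mb$, defined $m$-a.e. Their \emph{exponents} are $\chi(\mb):=\int\mh_x(\w,\mb(\w))\,dm$ \cite[Section 2.1]{dno5}. A compact invariant subset of $K\times\R$ whose fibers are nonempty intervals is an attractive (resp.\ repulsive) copy if and only if all its exponents are negative (resp.\ positive) \cite[Theorem 2.3]{dno7}.
\end{itemize}
We also use the comparison principle: if $x_1$ and $x_2$ are solutions for the same $\w$ and for $\lb_1<\lb_2$, and $x_1(t_0)\le x_2(t_0)$, then $x_1(t)<x_2(t)$ for $t>t_0$.

We say that $K$ is \emph{S-shaped} if it has a repulsive copy for some $\lb$. The next statement gathers \cite[Theorem 5.3]{dno4} and \cite[Theorem 4.4]{dno5}; see also \cite[Remarks 3.1, Theorems 3.5 and 3.7]{dno7}.
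\begin{teor}\label{th:S}
If $K$ is S-shaped, there is a bounded interval $(a,b)$, called its \emph{S-interval}, with the following properties.
\begin{itemize}
\item[\rm(i)] The maps $\ml_\lb|_K$ for $\lb<b$ and $\muk_\lb|_K$ for $\lb>a$ form attractive branches, while $\ml_b|_K$ and $\muk_a|_K$ are not hyperbolic copies.
\item[\rm(ii)] There is a repulsive copy of $K$ exactly for $\lb\in(a,b)$. It is unique, and these copies form a strictly decreasing branch $\mm_\lb$ with $\ml_\lb<\mm_\lb<\muk_\lb$. Orbits above $\mm_\lb$ converge to $\muk_\lb$, and orbits below it converge to $\ml_\lb$.
\end{itemize}
\end{teor}

\subsection{Limit sets and transitive flows}
A compact invariant subset $E$ of a compact flow is an \emph{attractor} if it uniformly attracts one of its neighborhoods. We call the flow \emph{indecomposable} if its only attractors are the empty set and the whole space, which is then connected. The $\alpha$-limit and $\omega$-limit sets of a point of a compact flow are indecomposable; see \cite{conley} or \cite[Section 5]{benaim}. An attractive copy of $K$ cuts any compact invariant set $\mK\subset K\times\R$ in an attractor of $\mK$. Therefore:
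\begin{itemize}
\item[(F4)] An indecomposable compact invariant subset of $K\times\R$ that meets an attractive copy of $K$ is contained in it.
\end{itemize}

\begin{lema}\label{lema:generic}
Let $\W$ be transitive. There is an invariant residual set $\W_*$ of points with dense orbit which have a common $\alpha$-limit set $\W^-$ and a common $\omega$-limit set $\W^+$. Either $\W^-=\W^+=\W$, or $\W_*$ is a single orbit and equals $\W\setminus(\W^-\cup\W^+)$. If $\W^-\cap\W^+\ne\emptyset$, then $\W$ is indecomposable.
\end{lema}
\begin{proof}
Let $\bar\w$ have a dense orbit, so that $\W$ is the union of this orbit and its limit sets. If $\bar\w$ is in neither limit set, its orbit is open and dense, and we take it as $\W_*$. Otherwise one of the limit sets is $\W$. Then, for any nonempty open sets $U$ and $V$, there are arbitrarily large $t$ with $U{\cdot}t\cap V\neq\emptyset$. By Baire's theorem, the points whose two limit sets are $\W$ form a residual set $\W_*$.

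Let $\W^-\cap\W^+\neq\emptyset$, and let $E$ be a nonempty attractor. It meets $\W^-\cup\W^+$. Since $E\cap\W^\pm$ is an attractor of $\W^\pm$, it contains both sets. So, for $\bar\w\in\W_*$, the point $\bwt$ tends to $E$ as $t\to-\infty$. This forces $\bar\w\in E$, and hence $E=\W$.
\end{proof}

\section{D-concavity, separation and indecomposable bases}\label{sec:3}
Estimates like the following ones appear in \cite{dno1} and \cite[Proposition 5.2]{dno4}. We include a proof because we need them for different values of the parameter.
\begin{lema}\label{lema:conc}
Let $m\in\merg$, and let $\ma<\mb<\mc$ be bounded $m$-measurable equilibria for the parameters $\lb_\ma,\lb_\mb,\lb_\mc$ (only the first two are needed in {\rm(i)}).
\begin{itemize}
\item[\rm(i)] If $\lb_\ma\le\lb_\mb$, then $\chi(\ma)+\chi(\mb)<0$.
\item[\rm(ii)] If $\lb_\ma=\lb_\mb\le\lb_\mc$, then $\chi(\mc)<0$.
\item[\rm(iii)] If $\lb_\ma=\lb_\mb=\lb_\mc$, then $\chi(\mb)>0$.
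\end{itemize}
\end{lema}
\begin{proof}
Primes denote derivatives along the flow, and we omit $\w$. Suppose that $w>0$ is measurable and $C^1$ along orbits, that $g$ is bounded and measurable, and that $(\log w)'\ge g$ a.e., strictly on a set of positive measure. Then $\int g\,dm<0$. Indeed, with $k:=\min\{1,(\log w)'-g\}$, Birkhoff's theorem and Poincar\'e recurrence give $\int(g+k)\,dm\le0$. Below, the inequalities hold a.e.\ by {\bf d3}, and they are strict on a set of positive measure by {\bf d4}.

Let $\mh[x,y]$ be the mean value of $\mh_x$ between $x$ and $y$. Part (i) follows from $(\log(\mb-\ma))'\ge\mh[\ma,\mb]\ge(\mh_x(\ma)+\mh_x(\mb))/2$.

For two different equilibria $x,y$ with parameters $\lb_x,\lb_y$, the map $z=1/(x-y)$ satisfies
\[
 z'+\mh_x(x)\,z=\int_0^1s\,\mh_{xx}\big(y+s(x-y)\big)\,ds-(\lb_x-\lb_y)\,z^2\,,
\]
and the integral is nonincreasing in $y$. In (ii), the positive map $w=1/(\mc-\mb)-1/(\mc-\ma)$ thus satisfies $w'+\mh_x(\mc)\,w\le0$, that is, $(\log(1/w))'\ge\mh_x(\mc)$. In (iii), the map $w=1/(\mb-\ma)-1/(\mb-\mc)$ satisfies $(\log w)'\ge-\mh_x(\mb)$.
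\end{proof}

Two sets of parameters govern what follows:
\[
\begin{split}
 B(K)&:=\{\lb\mid\inf\nolimits_K(\muk_\lb-\ml_\lb)>0\}\,,\\
 N(K)&:=\{\lb\mid\text{there is no hyperbolic copy of $K$ for $\tau_\lb$}\}\,.
\end{split}
\]
By (F1) and (F2), $N(K)$ is closed, and it is compact under {\bf d5}.

\begin{lema}\label{lema:sep}
\begin{itemize}
\item[\rm(i)] If $\lb_1<\lb_2$ and $\muk_{\lb_1}\ge\ml_{\lb_2}$ on a dense subset of $K$, then $K$ is S-shaped and its S-interval contains $(\lb_1,\lb_2)$.
\item[\rm(ii)] If $\lb_0\in B(K)$, then $\muk_\lb|_K$ for $\lb>\lb_0$ and $\ml_\lb|_K$ for $\lb<\lb_0$ are attractive copies.
\item[\rm(iii)] If $K$ has S-interval $(a,b)$, then $B(K)=[a,b]$.
\end{itemize}
\end{lema}
\begin{proof}
(i) By semicontinuity, $\{(\w,x)\in K\times\R\mid\ml_{\lb_2}(\w)\le x\le\muk_{\lb_1}(\w)\}$ is compact and its fibers are nonempty intervals. For $\lb\in(\lb_1,\lb_2)$ it is negatively $\tau_\lb$-invariant, by comparison. So its largest invariant subset $\mK$ also has nonempty intervals as fibers. Every equilibrium in $\mK$ lies strictly between $\ml_\lb$ and $\muk_\lb$. By Lemma \ref{lema:conc}(iii) and (F3), $\mK$ is a repulsive copy.

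(ii) Let $\rho=\inf_K(\muk_{\lb_0}-\ml_{\lb_0})$, and let $\mw$ be the lower semicontinuous envelope of $\muk_{\lb_0}|_K$. It is the lower boundary of the closure of an invariant graph, hence an equilibrium, and $\mw\ge\ml_{\lb_0}+\rho$. For $\lb>\lb_0$, let $\mK$ be the union of the bounded $\tau_\lb$-orbits over $K$ that stay on or above $\mw$. It is compact, its fibers are intervals, and it contains the graph of $\muk_\lb|_K$. By comparison, it does not touch $\mw$. By Lemma \ref{lema:conc}(ii) and (F3), it is an attractive copy. The other assertion is symmetric.

(iii) Part (ii) and Theorem \ref{th:S}(i) give $B(K)\subseteq[a,b]$, and clearly $(a,b)\subseteq B(K)$. For $a<\lb<\lb_0<b$ we have $\muk_\lb>\mm_\lb>\mm_{\lb_0}>\ml_{\lb_0}>\ml_a$. Letting $\lb\downarrow a$ gives $a\in B(K)$. Symmetrically, $b\in B(K)$.
\end{proof}

\begin{prop}\label{prop:indec}
Let $K$ be indecomposable.
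\begin{itemize}
\item[\rm(i)] If $K$ is S-shaped, its only hyperbolic copies are those of Theorem {\rm\ref{th:S}}.
\item[\rm(ii)] Otherwise, its hyperbolic copies form one attractive sheet over $\R\setminus N(K)$. Moreover, either $B(K)=\emptyset$, or $B(K)=N(K)$ is a single point.
\end{itemize}
\end{prop}
\begin{proof}
Copies of $K$ are indecomposable. So, by (F4), two different attractive copies for the same $\lb$ are disjoint, and hence strictly ordered. If two such copies exist, (F2) gives $\muk_{\lb-\ep}\ge\ml_{\lb+\ep}$ on $K$ for small $\ep>0$. Then $K$ is S-shaped and $\lb\in(a,b)$, by Lemma \ref{lema:sep}(i). For $\lb\in(a,b)$, an attractive copy contains a point off $\mm_\lb$. It therefore meets, and equals, $\ml_\lb|_K$ or $\muk_\lb|_K$. This proves (i) and the first assertion of (ii).

Let $K$ not be S-shaped, and let $c\in B(K)$. By Lemma \ref{lema:sep}(ii), $N(K)\subseteq\{c\}$, and the sheet is $\muk_\lb$ for $\lb>c$ and $\ml_\lb$ for $\lb<c$. Since $\muk_{c+\ep}-\ml_{c-\ep}\ge\inf_K(\muk_c-\ml_c)$, it cannot be continued to $c$. Thus $N(K)=\{c\}$ for every $c\in B(K)$.
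\end{proof}

Let $K$ be the $\alpha$-limit (resp.\ $\omega$-limit) set of a point $\bar\w$. A bounded solution $x(t)$ of the equation for $\bar\w$ \emph{approaches} a copy $\mb$ of $K$ if the $\alpha$-limit (resp.\ $\omega$-limit) set of $(\bar\w,x(0))$ is $\{\mb\}$.
\begin{lema}\label{lema:appr}
In this situation, let $\mb$ be an attractive copy of $K$ for $\lb$.
\begin{itemize}
\item[\rm(i)] If $\lb\notin B(K)$, every bounded solution approaches $\mb$.
\item[\rm(ii)] If $K$ is the $\alpha$-limit set, exactly one solution approaches $\mb$ as $t\to-\infty$. It is $\muk_\lb(\bwt)$ if $\mb=\muk_\lb|_K$, and $\ml_\lb(\bwt)$ if $\mb=\ml_\lb|_K$.
\end{itemize}
\end{lema}
\begin{proof}
(i) The limit set of the solution is connected and projects onto $K$. If it missed $\{\mb\}$, it would lie on one side of it at a positive distance, and $\lb$ would belong to $B(K)$. So (F4) applies.

(ii) Extend $\mb$ continuously to $\W$, and choose $T>0$ with $\partial_xv_\lb(T,\w,\mb(\w))\le1/4$ on $K$. Take $r>0$ small and put $J_\w:=[\mb(\w)-r,\mb(\w)+r]$. For $\w$ close to $K$, the map $v_\lb(T,\w,\cdot)$ sends $J_\w$ into $J_{\w\cdot T}$ with Lipschitz constant $1/2$. Hence exactly one solution satisfies $x(-nT)\in J_{\bar\w\cdot(-nT)}$ for all large $n$. It is bounded. Its $\alpha$-limit set contains a point attracted by $\{\mb\}$, so it meets $\{\mb\}$ and equals it by (F4). If $\mb=\muk_\lb|_K$, then $x(t)\le\muk_\lb(\bwt)$ shows that the $\alpha$-limit set of the latter solution lies on or above $\mb$. Since it lies in $\mA_\lb$, it equals $\{\mb\}$. The remaining case is symmetric.
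\end{proof}

\section{Loss-of-hyperbolicity and jump bifurcations: the classification}\label{sec:4}
In this section $\W$ is transitive, and $\W_*$ and $\W^\pm$ are those of Lemma \ref{lema:generic}. Following \cite{dno7}, a \emph{loss-of-hyperbolicity bifurcation point} is a finite endpoint of a maximal branch of copies of $\W$. We call $\lb_0$ an \emph{upper jump value} if there is $\rho>0$ such that
\begin{equation}\label{eq:jump}
 \liminf_{t\to\infty}\big(\muk_{\lb_0+\ep}(\wt)-\muk_{\lb_0-\ep}(\wt)\big)\ge\rho
\end{equation}
for all $\ep>0$ and all $\w$ in an invariant residual set. \emph{Lower jump values} are defined in the same way with $\ml$. A \emph{jump bifurcation point} is a loss-of-hyperbolicity bifurcation point which is a jump value.

\begin{teor}\label{th:class}
Let $\W$ be transitive and let $\mh$ satisfy {\bf d1}--{\bf d4}. The set of all the hyperbolic copies of $\W$ is of exactly one of the following types.
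\begin{itemize}
\item[\bf M] One attractive sheet over $\R\setminus N$, where $N$ is closed.
\item[\bf D] Two attractive sheets, over $(-\infty,b)\setminus N$ and $(a,\infty)\setminus N$, where $a<b$, $N$ is closed, and $(a,b)\not\subseteq N$. Where both are defined, the two copies are different, but they agree on $\W^+$.
\item[\bf S] Two attractive sheets, over $(-\infty,b)\setminus\{d\}$ and $(a,\infty)\setminus\{c\}$, which are different where both are defined, and a repulsive one over $(c,d)$. Here $a\le c<d\le b$.
\end{itemize}
If $\W^-\cap\W^+\ne\emptyset$, then {\bf D} does not occur, and $a=c$ and $b=d$ in {\bf S}. Under {\bf d5}, $N$ is compact.
\end{teor}
By (F2), the loss-of-hyperbolicity bifurcation points are exactly the finite endpoints of the components of the domains of these sheets.

\begin{teor}\label{th:jump}
Assume the hypotheses of Theorem {\rm\ref{th:class}}.
\begin{itemize}
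\item[\rm(i)] If $B(\W^+)=\emptyset$, there are no jump values. Otherwise there is exactly one upper and exactly one lower jump value.
\item[\rm(ii)] In type {\bf S} they exist, and they are $c$ and $d$ respectively.
\item[\rm(iii)] In types {\bf M} and {\bf D}, if they exist, they are the same point $c$, and $c\in N$. If the type is {\bf D}, or if $\W^+=\W$, then $N=\{c\}$.
\end{itemize}
In particular, there are exactly two jump bifurcation points in type {\bf S}, and at most one in the other types.
\end{teor}

Both theorems depend on the following description of the future of the extremal solutions. Recall from Section \ref{sec:3} that $B(\W^+)$ is empty, a point, or a compact interval.
\begin{prop}\label{prop:thr}
Let $B(\W^+)\neq\emptyset$. There are $c_u\le c_l$ in $B(\W^+)$ with the following properties for all $\bar\w\in\W_*$.
\begin{itemize}
\item[\rm(i)] As $t\to\infty$, $\muk_\lb(\bwt)$ approaches the attractive copy $\muk_\lb|_{\W^+}$ if $\lb>c_u$, and the attractive copy $\ml_\lb|_{\W^+}$ if $\lb<c_u$. The same is true for $\ml_\lb(\bwt)$, with $c_l$ in place of $c_u$.
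\item[\rm(ii)] $c_u<c_l$ if and only if $\W$ is S-shaped, and then its S-interval is $(c_u,c_l)$.
\item[\rm(iii)] $c_u$ is the only upper jump value, and $c_l$ is the only lower one.
\end{itemize}
\end{prop}
\begin{proof}
(i) Fix $\bar\w$ and write $B(\W^+)=[a^+,b^+]$. Let $x_\lb(t)$ be either $\muk_\lb(\bwt)$ or $\ml_\lb(\bwt)$, so that it increases with $\lb$. All copies in this paragraph are copies of $\W^+$. By Lemmas \ref{lema:sep}(ii) and \ref{lema:appr}(i), $x_\lb$ approaches $\muk_\lb$ for $\lb>b^+$ and $\ml_\lb$ for $\lb<a^+$. This suffices if $a^+=b^+$. Otherwise $\W^+$ is S-shaped. For $\lb\in(a^+,b^+)$, Theorem \ref{th:S}(ii) and (F4) show that $x_\lb$ approaches one of $\ml_\lb$, $\mm_\lb$, $\muk_\lb$. Suppose that it is $\mm_\lb$ or $\muk_\lb$. For $\lb'\in(\lb,b^+)$, the limit set of $x_{\lb'}$ lies on or above $\mm_\lb>\mm_{\lb'}$, so it is $\{\muk_{\lb'}\}$. By monotonicity and the continuity of the branch $\muk$, this also holds for $\lb'=b^+$. Together with the symmetric statement, this yields a threshold in $[a^+,b^+]$ as in (i). Finally, $c_l<\lb<c_u$ would contradict $\ml_\lb\le\muk_\lb$, since $\lb\in B(\W^+)$.

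(ii) Let $c_u<\lb_1<\lb_2<c_l$. On $\W^+$ we have $\muk_{\lb_1}>\mm_{\lb_1}>\mm_{\lb_2}>\ml_{\lb_2}$. By (i), $\muk_{\lb_1}(\bwt)>\ml_{\lb_2}(\bwt)$ for all large $t$, and then for all $t$, by comparison. By Lemma \ref{lema:sep}(i), $\W$ is S-shaped and its S-interval contains $(c_u,c_l)$. Conversely, if $\lb$ is in the S-interval of $\W$, then $\ml_\lb<\muk_\lb$ are continuous, and (i) gives $c_u\le\lb\le c_l$.

The thresholds do not depend on $\bar\w$. This is clear if $\W_*$ is one orbit. If $\W^+=\W$, then either $B(\W)$ is a point or (ii) identifies them.

(iii) By (i) and monotonicity, \eqref{eq:jump} holds on $\W_*$ for $\lb_0=c_u$, with $\rho=\inf_{\W^+}(\muk_{c_u}-\ml_{c_u})>0$. For $\lb_0\ne c_u$, the solutions $\muk_{\lb_0\pm\ep}(\bwt)$ approach copies on a single branch through $\lb_0$ if $\ep$ is small. So \eqref{eq:jump} fails at every point of $\W_*$, and this set meets every residual set. The lower case is symmetric.
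\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}]
The three types exclude each other, and in the first two $N=N(\W)$. If $\W^-\cap\W^+\neq\emptyset$, we apply Lemma \ref{lema:generic} and Proposition \ref{prop:indec}. So we assume that $\W$ is the disjoint union of $\W^-$, $\W^+$ and the orbit of a point $\bar\w$. Then every invariant measure is carried by $\W^-\cup\W^+$.

Let $\mb^-$ be an attractive copy of $\W^-$, and let $x$ be the solution given by Lemma \ref{lema:appr}(ii). We claim that $\mb^-$ extends to an attractive copy of $\W$ if and only if $x$ approaches an attractive copy of $\W^+$, and that the extension is unique. Necessity and uniqueness are clear. Conversely, the closure of the orbit of $(\bar\w,x(0))$ is then a compact invariant graph over $\W$ with negative exponents. By (F2), extendability is an open condition along a branch of copies of $\W^-$, and the extension is continuous in $\lb$.

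Proposition \ref{prop:indec} and Lemma \ref{lema:appr} leave two possibilities for the past.
\begin{itemize}
\item[(a)] $\W^-$ is not S-shaped. It has one attractive copy for each $\lb\notin N(\W^-)$, and $x(t)=\ml_\lb(\bwt)=\muk_\lb(\bwt)$.
\item[(b)] $\W^-$ has S-interval $(a,b)$. Its attractive copies are $\ml_\lb|_{\W^-}$ for $\lb<b$, with $x(t)=\ml_\lb(\bwt)$, and $\muk_\lb|_{\W^-}$ for $\lb>a$, with $x(t)=\muk_\lb(\bwt)$.
\end{itemize}
Define $E_u=E_l:=N(\W^+)$ if $B(\W^+)=\emptyset$, and $E_u:=\{c_u\}$, $E_l:=\{c_l\}$ otherwise. A copy with $x(t)=\muk_\lb(\bwt)$ extends if and only if $\lb\notin E_u$. In the first case this follows from Lemma \ref{lema:appr}(i). In the second, the copy extends for $\lb\neq c_u$ by Proposition \ref{prop:thr}(i). It does not extend for $\lb=c_u$, since the continuity of the extension would contradict \eqref{eq:jump}. The same holds for $\ml_\lb$ and $E_l$.

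Suppose that $\W$ is S-shaped. Then $B(\W^+)\ne\emptyset$, the S-interval is $(c_u,c_l)$, and (b) holds with $(a,b)\supseteq(c_u,c_l)$. We get type {\bf S} with $c=c_u$ and $d=c_l$.

Suppose that it is not. Then there are no repulsive copies, and $E_u=E_l=:E$. In case (a) we get type {\bf M} with $N=N(\W^-)\cup E$. In case (b) we get two sheets, over $(-\infty,b)\setminus E$ and $(a,\infty)\setminus E$. They differ on $\W^-$ and agree on $\W^+$ where both are defined. This is type {\bf D} with $N=E$, unless $(a,b)\subseteq E$, in which case it is type {\bf M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:jump}]
Let $\lb_0$ be an upper or lower jump value. Then there are $\bar\w\in\W_*$ and $\rho>0$ with $\liminf_{t\to\infty}(\muk_{\lb_0+\ep}(\bwt)-\ml_{\lb_0-\ep}(\bwt))\ge\rho$ for all $\ep>0$. By semicontinuity, $\muk_{\lb_0+\ep}-\ml_{\lb_0-\ep}\ge\rho$ on $\W^+$. Letting $\ep\downarrow0$ gives $\lb_0\in B(\W^+)$. Now (i) and (ii) follow from Proposition \ref{prop:thr}. The points $c$ and $d$ of (ii) are bifurcation points, being the endpoints of the repulsive branch.

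In (iii) we have $c_u=c_l=:c$. Every bounded solution over $\bar\w$ lies between the extremal ones. So every copy of $\W$ coincides on $\W^+$ with $\muk_\lb$ if $\lb>c$, and with $\ml_\lb$ if $\lb<c$. Since $c\in B(\W^+)$, no branch passes through $c$; that is, $c\in N$. In type {\bf D}, the previous proof gives $N=E=\{c\}$. If $\W^+=\W$, Proposition \ref{prop:indec}(ii) gives the same conclusion.
\end{proof}

\begin{nota}
Under {\bf d5}, $\lb_l^*$ and $\lb_u^*$ are the endpoints of the maximal branches that are unbounded to the left and to the right \cite[Proposition 4.2 and Lemma 4.3]{dno7}. Hence the pair $(\lb_l^*,\lb_u^*)$ equals $(\inf N,\sup N)$ in type {\bf M}, $(\min(N\cup\{b\}),\max(N\cup\{a\}))$ in type {\bf D}, and $(d,c)$ in type {\bf S}. Thus:
\begin{itemize}
\item {\bf p1} consists of {\bf S}, and of {\bf M} and {\bf D} with $N=\emptyset$;
\item {\bf p2} consists of {\bf M} with $N$ a point, and of {\bf D} with $N$ a point of $[a,b]$;
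\item {\bf p3} consists of all the remaining diagrams of types {\bf M} and {\bf D}.
\end{itemize}
\end{nota}

\section{Examples realizing every diagram}\label{sec:5}
\begin{teor}\label{th:real}
Each diagram of Theorem {\rm\ref{th:class}}, with each configuration of jump values allowed by Theorem {\rm\ref{th:jump}}, occurs for an equation \eqref{eq:1} over its hull. More precisely, the following occur:
\begin{itemize}
\item {\bf M} and {\bf D} with arbitrary data and no jump value;
\item {\bf M} with an arbitrary $N$ and a jump at an arbitrary $c\in N$;
\item {\bf D} with arbitrary $a<b$ and $N=\{c\}$, and a jump at $c$;
\item {\bf S} with arbitrary $a\le c<d\le b$.
\end{itemize}
Unless $N$ is unbounded, we can take $f(t,x)=-x^3+p(t)\,x+q(t)$ with $p$ and $q$ bounded and uniformly continuous, so that {\bf d5} holds too.
\end{teor}
\begin{proof}
We use three kinds of pieces.

{\sc Autonomous pieces.} For $a<b$, define $r>0$ by $4r^3=b-a$, and put
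\[
 f_{a,b}(x):=-x^3+3r^2x-(a+b)/2\,.
\]
The critical values are $f_{a,b}(r)=-a$ and $f_{a,b}(-r)=-b$, so the S-interval is $(a,b)$.

{\sc Pieces with prescribed $N$.} Put $f_\emptyset:=-x^3-x$. If $N\ne\emptyset$ is compact, let $F(\vartheta,x):=-x^3-\vartheta$ and $\Theta:=N$. If $N$ is unbounded, let
\[
 F(\vartheta,x):=\int_0^x\big(y\sin\vartheta+\cos\vartheta-\sqrt{1+y^2}\,\big)\,dy\,,\qquad|\vartheta|\le\pi/2\,.
\]
Here $F_{xx}$ is strictly decreasing in $x$. Moreover $F_x\le0$, with equality only at $x=\tan\vartheta$ when $|\vartheta|<\pi/2$. Condition {\bf d2} holds for each $\vartheta$, and uniformly by Dini's theorem. The point $\tan\vartheta$ is an equilibrium exactly for $\lb=\frac12(\operatorname{arsinh}\tan\vartheta-\sin\vartheta)$. This formula defines a homeomorphism of $(-\pi/2,\pi/2)$ onto $\R$, and we let $\Theta$ be the closure of the preimage of $N$.

In both cases, $x'=F(\vartheta,x)+\lb$ has a single bounded solution. Its exponent is nonpositive, and it vanishes for some $\vartheta\in\Theta$ exactly when $\lb\in N$. Choose a sequence $(\vartheta_n)_{n\ge0}$ in $\Theta$ that accumulates at every point of $\Theta$. Let $\vartheta(t)=\vartheta_n$ for $n^2\le|t|\le(n+1)^2-1$, interpolate linearly, and put $f_N(t,x):=F(\vartheta(t),x)$.

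Each element of a limit set of $f_N$ is autonomous for $t$ outside an interval of length one. So the ergodic measures on the hull are the Dirac measures at the maps $F(\vartheta,\cdot)$ with $\vartheta\in\Theta$, and these maps belong to both limit sets. Let $K$ be the hull or one of the limit sets. By (F3), the attractor over $K$ is an attractive copy for $\lb\notin N$, and $N(K)=N$. Also $B(K)=\emptyset$. In particular, $f_N$ realizes {\bf M} without jumps.

{\sc Pieces with a jump.} For $c\in\R$ and $\delta>0$, put $g_c(t,\cdot):=f_{c-\delta\theta,\,c+\delta(1-\theta)}$ with $\theta=\sin^2\sqrt{|t|}$. Its $\omega$-limit set $K$ consists of these autonomous maps for all $\theta\in[0,1]$. This idea is taken from \cite[Section 5]{dno7}. We have $B(K)=\bigcap_\theta[c-\delta\theta,c+\delta(1-\theta)]=\{c\}$.

Now let $f$ equal one piece for $t\le0$ and another for $t\ge1$, with linear interpolation in between. In the following choices $\W^-$ and $\W^+$ are disjoint, as the values of $f_x(t,0)$ show, so the proof of Theorem \ref{th:class} gives the diagram.
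\begin{itemize}
\item Past $f_N$ and future $g_c$, with $c\in N$: type {\bf M} with a jump at $c$.
\item Past $f_{a,b}$ and future $f_N$, with $(a,b)\not\subseteq N$: type {\bf D} without jumps.
\item Past $f_{a,b}$ and future $g_c$, with $\delta\neq b-a$: type {\bf D} with $N=\{c\}$ and a jump at $c$.
\end{itemize}

For type {\bf S}, take $f(t,\cdot):=f_{a(t),b(t)}$. Here $a(t)$ and $b(t)$ are monotone $C^1$ maps, equal to $a$ and $b$ for $t\le0$, and to $c$ and $d$ for $t\ge1$. If $(a,b)=(c,d)$, the equation is autonomous and there is nothing to prove. Otherwise $\W^-$ and $\W^+$ are different points. The corresponding map $r(t)$ is nonincreasing. For $\lb\in(c,d)$,
\[
 f(t,r(t))+\lb=\lb-a(t)>0\ge r'(t)\,,\qquad f(t,-r(t))+\lb=\lb-b(t)<0\le-r'(t)\,.
\]
Hence the upper bounded solution stays above $r(t)$, and the lower one stays below $-r(t)$. Since $B(\W^+)=[c,d]$, this gives $c_u=c$ and $c_l=d$.
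\end{proof}
For instance, type {\bf M} with $N=\{-1,0,1\}$ and $c=0$ has a jump bifurcation point strictly between $\lb_l^*$ and $\lb_u^*$. So the additional hypothesis of \cite[Theorem 4.14(ii)]{dno7} cannot simply be removed.

\section{Prescribed bifurcation sets over a minimal base}\label{sec:6}
From now on $\W$ is minimal. By Theorem \ref{th:class}, the diagram is either the double saddle-node, which the autonomous maps $f_{a,b}$ realize, or of type {\bf M}.

\begin{teor}\label{th:min}
Let $\W$ be minimal.
\begin{itemize}
\item[\rm(i)] If $\mh$ satisfies {\bf d1}--{\bf d5} and has type {\bf M}, then $\mA_\lb$ is an attractive copy for all $\lb\notin N$. Moreover, $N$ is a continuous image of a relatively closed subset of $\merg$.
\item[\rm(ii)] Let $C\subseteq\merg$ be compact and let $\phi\colon C\to\R$ be continuous. There are $p,q\in C(\W,\R)$ such that
\[
 x'=-x^3+p(\wt)\,x+q(\wt)+\lb
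\]
has type {\bf M} with $N=\phi(C)$.
\item[\rm(iii)] Type {\bf M} with a jump occurs over $\W$ if and only if $\W$ is not uniquely ergodic.
\end{itemize}
\end{teor}
The main assertion is (ii). Restrictions of the kind in (i) and (iii) go back to \cite[Section 5]{dno1}, and the example for (iii) is essentially that of \cite[Section 6]{dno7}.

\begin{coro}\label{coro:min}
Let $\W$ be minimal, and consider the sets $N$ which occur over $\W$ in type {\bf M} under {\bf d1}--{\bf d5}.
\begin{itemize}
\item[\rm(i)] If there are exactly $k<\infty$ ergodic measures, they are the sets with at most $k$ points. So the largest possible number of loss-of-hyperbolicity bifurcation points over $\W$ is $\max\{2,k\}$.
\item[\rm(ii)] If $\merg$ is uncountable, they are all the compact subsets of $\R$.
\item[\rm(iii)] If $\merg$ is closed, they are the continuous images of its compact subsets.
\end{itemize}
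\end{coro}
\begin{proof}
Only (ii) needs a comment. The set $\merg$ is a $G_\delta$ in $\minv$. If it is uncountable, it contains a Cantor set, and this maps continuously onto any nonempty compact subset of $\R$.
\end{proof}
Minimal flows of all these kinds exist, by suspending the systems of \cite{down}. In the only case not covered, $\merg$ is countably infinite and not closed. Then all finite sets occur and only countable ones do, but we do not have an exact criterion.

For $m\in\minv$, let $L(m,\lb)$ be the maximum of $\int\mh_x\,d\nu$ over the $\tau_\lb$-invariant probability measures $\nu$ on $\mA_\lb$ that project onto $m$. By weak$^*$ compactness, $L$ is upper semicontinuous. If $m$ is ergodic, the maximum is attained at an ergodic $\nu$.

\begin{proof}[Proof of Theorem \ref{th:min}{\rm(i)} and {\rm(iii)}]
(i) If $\lb\notin N$, then $\lb\notin B(\W)$, by Proposition \ref{prop:indec}(ii). Lemma \ref{lema:appr} with $K=\W$ shows that each equation has only one bounded solution. Hence, by (F3),
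\begin{equation}\label{eq:N}
 N=\{\lb\mid L(m,\lb)\ge0\text{ for some }m\in\merg\}\,.
\end{equation}
Let $m\in\merg$. We claim that
\begin{equation}\label{eq:sum}
 \chi(\mb_1)+\chi(\mb_2)<0
\end{equation}
for any two bounded $m$-measurable equilibria, with parameters $\lb_1\le\lb_2$, that are not a.e.\ equal. If $\lb_1=\lb_2$, they are strictly ordered a.e., and Lemma \ref{lema:conc}(i) applies. If $\lb_1<\lb_2$, the set where $\mb_1<\mb_2$ is positively invariant, so it has measure $0$ or $1$. Measure $0$ would give $\muk_{\lb_1}\ge\ml_{\lb_2}$ on a dense set, which Lemma \ref{lema:sep}(i) excludes. So Lemma \ref{lema:conc}(i) applies again.

Thus each $m\in\merg$ has at most one $\lb$ with $L(m,\lb)\ge0$. The set of such pairs is a closed graph in $\merg\times N$, and $N$ is compact. This proves (i).

(iii) Suppose that $m$ is the only invariant measure and that $B(\W)=N=\{c\}$. Put $\rho=\inf(\muk_c-\ml_c)$. Let $\mw$ be the lower semicontinuous envelope of $\muk_c$, and let $\bar\mw$ be the upper one of $\ml_c$, so that $\bar\mw\le\muk_c-\rho$. By (F3), each of the compact invariant sets $\{\mw\le x\le\muk_c\}$ and $\{\ml_c\le x\le\bar\mw\}$ carries an equilibrium with nonnegative exponent. By Lemma \ref{lema:conc}(i), these two equilibria agree a.e. So $\muk_c-\mw\ge\rho$ a.e., and then everywhere, by upper semicontinuity. This is false at the continuity points of $\muk_c$.

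Conversely, let $m_+\ne m_-$ be ergodic. Choose a continuous $\ma$ with $\int\ma\,dm_\pm=\mp1$, and put $\mh:=-(x^2-1)(x+\ma(\w))$. For $\lb=0$, the constants $\pm1$ are copies, with exponent zero for $m_\pm$. In particular, $0\in B(\W)$. If $\W$ were S-shaped, one of $\muk_0$ and $\ml_0$ would be an attractive copy, say $\muk_0$. It would lie strictly above $1$, by (F4), and this contradicts Lemma \ref{lema:conc}(iii). So the type is {\bf M}, with a jump at $0$.
\end{proof}

\subsection{The approximation scheme}
We turn to Theorem \ref{th:min}(ii), and write $N:=\phi(C)$. If $N$ is empty or a point $c$, we take $-x^3-x$ or $-x^3-c$. So we assume that there are $m_0,m_1\in C$ with $\Delta:=|\phi(m_0)-\phi(m_1)|>0$. In particular, $\W$ has no fixed or periodic points.

Fix $\ell\ge1$ with $N\subseteq[-\ell,\ell]$ and $R\ge2$ with $R^3>R+2\ell+4$, and put
\[
 \Lambda:=[-\ell-3,\ell+3]\,,\qquad\mQ:=[-1,1]\times[-\ell-1,\ell+1]\,,\qquad M:=3R^2+1\,.
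\]
Let the coefficients $(p,q)$ take values in $\mQ$. If $\lb\notin\Lambda$, bounded solutions satisfy $|x|\ge1$, so all the exponents are negative. If $\lb\in\Lambda$, the interval $[-R,R]$ is positively invariant and contains the bounded solutions, and $|p-3x^2|\le M$ on it.

We identify $P=(p,q)\in C(\W,\mQ)$ with $\mh^P:=-x^3+px+q$, and use the norm $\max\{\|p\|_\infty,\|q\|_\infty\}$. The map $L(P,m,\lb)$ is upper semicontinuous in the three variables. For a continuous path $\Pi=(p,q)\colon[0,\infty)\to\mQ$, $\lb\in\Lambda$ and $n>0$, let
\[
 D_n(\Pi,\lb):=\max_{|x(0)|\le R}\int_0^n\big(p(t)-3x(t)^2\big)\,dt\,,
\]
where $x'=-x^3+p(t)\,x+q(t)+\lb$. Then $\exp D_n$ is the Lipschitz constant of the time-$n$ map on $[-R,R]$. For fixed $n$, $D_n$ depends uniformly continuously on $\lb$ and on $\Pi|_{[0,n]}$. We write $D_n(P,\w,\lb)$ when $\Pi(t)=P(\wt)$. Averaging over windows of length $n$ gives
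\begin{align}
 D_t(\Pi,\lb)&\le\frac1n\int_0^tD_n(\Pi(r+\cdot),\lb)\,dr+Mn\,,\label{eq:win}\\
 L(P,m,\lb)&\le\frac1n\int D_n(P,\w,\lb)\,dm\,.\label{eq:LD}
\end{align}
The following converse is a form of the semi-uniform ergodic theorem \cite{ss}.

\begin{lema}\label{lema:unif}
\begin{itemize}
\item[\rm(i)] If $L<\beta$ on a compact subset of $C(\W,\mQ)\times\minv\times\Lambda$, then $\int D_n(P,\w,\lb)\,dm<\beta n$ on this subset for all large $n$.
\item[\rm(ii)] If $L(P,\cdot,\cdot)<\beta$ on $\minv\times\Lambda$, then $D_n(P,\cdot,\cdot)<\beta n$ on $\W\times\Lambda$ for all large $n$.
\end{itemize}
\end{lema}
\begin{proof}
Suppose that (i) fails for $n_k\to\infty$ and $(P_k,m_k,\lb_k)\to(P,m,\lb)$. Lift $m_k$ to the graph of the largest maximizer in $D_{n_k}$, which is a Borel map, and average the lift over $[0,n_k]$ with the corresponding flow. Any limit point $\nu$ is invariant for $(P,\lb)$, projects onto $m$, and satisfies $\int\mh^P_x\,d\nu\ge\beta$. This is a contradiction. For (ii), start from Dirac measures.
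\end{proof}

Let $\mP$ be the compact space of probability measures on $\W$. We metrize it by $\|\nu\|:=\sum_{j\ge1}2^{-j}|\int g_j\,d\nu|$, where $(g_j)$ is dense in the unit ball of $C(\W,\R)$. We extend $\phi$ to a continuous map $\mP\to[-\ell,\ell]$. For $\w\in\W$ and $\mu\in\mP$, let
\[
 \mu_t(\w):=\frac1t\int_0^t\delta_{\w\cdot r}\,dr\,,\qquad
 e_T(\w,\mu):=\operatorname{dist}(\mu,C)+\max_{0<t\le T}\frac tT\,\|\mu_t(\w)-\mu\|\,.
\]
For $m\in C$, the number $T\int e_T(\w,m)\,dm$ is continuous in $m$, subadditive in $T$, and at most $2T$. It is $o(T)$ by Birkhoff's theorem. Subadditivity and the compactness of $C$ make this uniform:
\begin{equation}\label{eq:eT}
 \bar e_T:=\max_{m\in C}\int e_T(\w,m)\,dm\longrightarrow0\quad\text{as }T\to\infty\,.
\end{equation}

Put $\ep_0:=\min\{1,\Delta/(8R)\}$, and let $\mU$ be the open set of those $P$ with
\[
 \|p\|_\infty<\ep_0\,,\qquad\|q\|_\infty<\ell+1\,,\qquad\Big|\int q\,dm_i+\phi(m_i)\Big|<\Delta/4\quad(i=0,1)\,.
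\]
No $P\in\mU$ makes $\W$ S-shaped. Indeed, let $\nu$ be an invariant lift of $m_i$ with nonnegative exponent. Then $\lb\in\Lambda$ and $\int x^2\,d\nu\le\ep_0/3$. Since $\int(\mh^P+\lb)\,d\nu=0$, we get $|\lb+\int q\,dm_i|\le4R\ep_0/3<\Delta/4$. Thus $|\lb-\phi(m_i)|<\Delta/2$, and this cannot hold for both values of $i$. So \eqref{eq:N} and \eqref{eq:sum} are valid for all $P\in\mU$.

We call $P\in\mU$ \emph{$\delta$-good} if all its exponents are negative for all $\lb$, and $L(P,m,\phi(m))\ge-\delta$ for all $m\in C$.

\begin{prop}\label{prop:step}
Let $P$ be $\delta$-good, and assume that the closed ball of radius $R\delta$ about $P$ lies in $\mU$. Let $G\subset\Lambda\setminus N$ be compact. There is $\rho>0$ such that, for every $\delta'>0$, there is a $\delta'$-good $P'$ with the following properties:
\begin{itemize}
\item[\rm(i)] $\|P'-P\|\le R\delta$;
\item[\rm(ii)] if $P''\in\mU$ and $\|P''-P'\|\le\rho$, then all the exponents of $P''$ are negative for all $\lb\in G$.
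\end{itemize}
\end{prop}
It is essential that $\rho$ does not depend on $\delta'$. We postpone the proof and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{th:min}{\rm(ii)}]
Let $p:=-\delta_1/2$ and $q(\w):=-\phi(\mu_T(\w))$, and put $P_1:=(p,q)$. By \eqref{eq:eT}, $\int|q+\phi(m)|\,dm\to0$ as $T\to\infty$, uniformly in $m\in C$. So, for small $\delta_1$ and all large $T$, the closed ball of radius $2R\delta_1$ about $P_1$ lies in $\mU$. All the exponents are negative, since $p<0$. If $\mb$ is the copy for $\lb=\phi(m)$, then $\int\mb\,\mb'\,dm=0$ gives
\[
 \int\mb^4\,dm\le R\int|q+\phi(m)|\,dm\,.
\]
Hence the exponent $-\delta_1/2-3\int\mb^2\,dm$ is at least $-\delta_1$ for all $m\in C$ if $T$ is large. That is, $P_1$ is $\delta_1$-good.

Given a $\delta_k$-good $P_k$, we apply Proposition \ref{prop:step} with $G_k:=\{\lb\in\Lambda\mid\operatorname{dist}(\lb,N)\ge1/k\}$ and obtain $\rho_k$. We then choose $\delta_{k+1}\le\min\{\delta_k/2,\rho_k/(2R)\}$ and obtain $P_{k+1}$. All the balls involved lie in the initial one. The sequence converges to some $P_\infty\in\mU$, and $\|P_\infty-P_{k+1}\|\le2R\delta_{k+1}\le\rho_k$. So all the exponents of $P_\infty$ are negative for $\lb\notin N$. By upper semicontinuity, $L(P_\infty,m,\phi(m))\ge0$ for all $m\in C$. Now \eqref{eq:N} completes the proof.
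\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}
On a long orbit segment which is typical for some $m\in C$, we first keep $P$, which contracts, for a small fraction $\kappa$ of the time. We then switch to an equation whose largest exponent for $m$ is zero, and is attained only at $\lb=\phi(m)$.

\smallskip
{\sc Step 1: the critical equations.} By (F2) and (F3), the attractors of $P$ form an attractive branch $\mb_\lb$ over $\R$. The map
\[
 \eta(m):=-\int\mh^P_x(\w,\mb_{\phi(m)}(\w))\,dm
\]
is continuous on $C$, with values in $(0,\delta]$. We extend it to a continuous map $\mP\to[0,\delta]$, and define
\[
 P_\mu:=P+\eta(\mu)\,(1,-\mb_{\phi(\mu)})\,,\qquad\text{so that}\qquad\mh^{P_\mu}=\mh^P+\eta(\mu)\,(x-\mb_{\phi(\mu)})\,.
\]
Then $\|P_\mu-P\|\le R\delta$, and so $P_\mu\in\mU$. For $m\in C$, the map $\mb_{\phi(m)}$ is a copy for $P_m$ and $\lb=\phi(m)$, and its exponent for $m$ is zero. By \eqref{eq:sum}, $L(P_m,m,\lb)\le0$ for all $\lb$, and the inequality is strict if $\lb\neq\phi(m)$.

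By upper semicontinuity, there is $\gamma>0$ such that $L(P,m,\lb)<-\gamma$ on $\minv\times\Lambda$ and $L(P_m,m,\lb)<-\gamma$ on $C\times G$. Put
\[
 \beta_n(\lb):=\max_{m\in C}\frac1n\int D_n(P_m,\w,\lb)\,dm\,.
\]
Lemma \ref{lema:unif} gives $n_1$ such that $D_{n_1}(P,\cdot,\cdot)\le-\gamma n_1$, and $\beta_{n_1}\le-\gamma$ on $G$. We choose $\rho>0$ so that moving a path in $\mQ$ by at most $\rho$ changes $D_{n_1}$ by at most $\gamma n_1/2$.

Only now do we fix $\delta'$, and we set $\kappa:=\min\{1/2,\delta'/(2M)\}$. Lemma \ref{lema:unif} gives $n_2$ such that $D_{n_2}(P,\cdot,\cdot)\le-\gamma n_2$, and $\beta_{n_2}\le\kappa\gamma/2$ on $\Lambda$. In what follows, $T\to\infty$, and the error terms are uniform in the points, times, measures and parameters $\lb\in\Lambda$ involved.

\smallskip
{\sc Step 2: the perturbation on one segment.} Let $\ep_T:=\bar e_{2T}^{\,1/2}+1/T$, which tends to $0$. Choose a continuous map $\zeta\colon\W\times\mP\to[\kappa T,T]$ which equals $\kappa T$ where $e_T\le\ep_T$, and equals $T$ where $e_T\ge2\ep_T$. For $t\ge0$, define
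\[
 Q(\w,\mu,t):=\max\{0,\min\{1,\,t-\zeta(\w,\mu),\,T-t\}\}\,(P_\mu-P)(\wt)\,,
\]
and $\Pi_{\w,\mu}(t):=P(\wt)+Q(\w,\mu,t)$. This path follows $P$ on $[0,\zeta]$ and $P_\mu$ on $[\zeta+1,T-1]$. We claim that, for $n\in\{n_1,n_2\}$ and $t\in[\zeta,T]$,
\begin{equation}\label{eq:up}
 \frac1n\int_0^tD_n(\Pi_{\w,\mu}(r+\cdot),\lb)\,dr\le-\gamma\zeta+(t-\zeta)\,\beta_n(\lb)+o(T)\,.
\end{equation}
Except for $r$ in a set of length at most $2n+2$, the integrand is $D_n(P,\w{\cdot}r,\lb)\le-\gamma n$ for $r<\zeta$, and $D_n(P_\mu,\w{\cdot}r,\lb)$ for $r>\zeta$. This proves the claim if $\zeta=T$. If $\zeta<T$, then $e_T(\w,\mu)<2\ep_T$. So there is $m\in C$ with $\|\mu-m\|\le2\ep_T$ and
\[
 \Big\|\int_\zeta^t\delta_{\w\cdot r}\,dr-(t-\zeta)\,m\Big\|\le6\ep_TT\,.
\]
We have $\|P_\mu-P_m\|=o(1)$, and the maps $D_n(P_m,\cdot,\lb)$ form a compact subset of $C(\W,\R)$. Therefore
\[
 \int_\zeta^tD_n(P_\mu,\w{\cdot}r,\lb)\,dr=(t-\zeta)\int D_n(P_m,\cdot,\lb)\,dm+o(T)\,,
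\]
and \eqref{eq:up} follows. Its right-hand side is at most $-\gamma T+o(T)$ if $n=n_1$, $t=T$ and $\lb\in G$. It is at most $-\gamma\kappa T/2+o(T)$ if $n=n_2$, for all $t\in[\zeta,T]$ and $\lb\in\Lambda$.

\smallskip
{\sc Step 3: a lower bound on typical segments.} Let $m\in C$, $e_T(\w,m)\le\ep_T$ and $\lb=\phi(m)$. Then $\zeta(\w,m)=\kappa T$, and $\mb_\lb(\wt)$ solves the equation with coefficients $\Pi_{\w,m}$. By \eqref{eq:win} and \eqref{eq:up}, any solution with $|x(0)|\le R$ satisfies
\[
 |x(t)-\mb_\lb(\wt)|\le2R\,e^{-\gamma\kappa T/2+o(T)}\qquad\text{for }t\in[\kappa T,T]\,.
\]
The map $\mh_x^{P_m}(\cdot,\mb_\lb(\cdot))$ has mean zero for $m$. As in Step 2, its integral along $\w{\cdot}[\kappa T,T]$ is $o(T)$. Writing $p(t)$ for the first component of the path, we obtain
\begin{equation}\label{eq:low}
 \int_0^T\big(p(t)-3x(t)^2\big)\,dt\ge-M\kappa T-o(T)\,.
\end{equation}
For fixed $T$, the left-hand side is uniformly continuous in $(\w,\mu,\lb,x(0))$. So there is $\xi_T>0$ such that \eqref{eq:low} remains true for the path $\Pi_{\w,\mu}$, with the same $\lb=\phi(m)$, whenever $\|\mu-m\|\le\xi_T$. By \eqref{eq:eT}, we can choose $T'$ with $2T/T'\le\xi_T/2$ and $2\bar e_{T'}/\xi_T\le1/T$.

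\smallskip
{\sc Step 4: the global perturbation.} There are no periodic points. So any point has an open neighborhood $U$ such that $Z:=\overline U{\cdot}[-T,T]$ has at least $T$ pairwise disjoint translates. Then $m(Z)\le1/T$ for all $m\in\minv$. Let $\psi\ge0$ be continuous, not identically zero, and zero outside $U$. By minimality, its integrals along orbit segments grow at least linearly with the length, uniformly on $\W$. Hence
\[
 s(\w):=\int_{-\infty}^0\exp\Big(-\int_t^0\psi(\w{\cdot}r)\,dr\Big)\,dt
\]
is continuous. It satisfies $s'=1-\psi s$ along the flow, so that $s'=1$ outside $U$.

Let $t(\w)\in[0,T)$ be $s(\w)$ modulo $T$, let $\pi(\w):=\w{\cdot}(-t(\w))$, and define
\[
 P'(\w):=P(\w)+Q\big(\pi(\w),\mu_{T'}(\pi(\w)),t(\w)\big)\,.
\]
This map is continuous, because $Q$ is continuous and vanishes for $t=0$ and $t=T$. Clearly (i) holds, and so $P'\in\mU$.

A \emph{block} is a segment $\w_0{\cdot}[0,T]$ which avoids $\overline U$ and has $s(\w_0)\in T\mathbb Z$. Different blocks of an orbit do not overlap. Each $\w\notin Z$ lies in a block that starts at $\pi(\w)$. Along a block, $P'$ follows the path $\Pi_{\w_0,\mu_{T'}(\w_0)}$.

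\smallskip
{\sc Step 5: the exponents of $P'$.} Let $m\in\merg$. The blocks fill a proportion at least $1-1/T$ of $m$-almost every forward semiorbit. We add \eqref{eq:up} with $t=T$ over these blocks; the windows that cross the end of a block contribute a bounded error to each. Birkhoff's theorem gives
\[
\begin{aligned}
 \frac1{n_1}\int D_{n_1}(P',\w,\lb)\,dm&\le-\gamma+o(1)&&\text{for }\lb\in G\,,\\
 \frac1{n_2}\int D_{n_2}(P',\w,\lb)\,dm&\le-\gamma\kappa/2+o(1)&&\text{for }\lb\in\Lambda\,.
\end{aligned}
\]
Let $T$ be large. By \eqref{eq:LD} and the choice of $\rho$, the first bound proves (ii). The second shows that all the exponents of $P'$ are negative.

Finally, let $m\in C$. Call a block \emph{typical} if $e_T(\w_0,m)\le\ep_T$ and $\|\mu_{T'}(\w_0)-m\|\le\xi_T$. Since $\pi(\w){\cdot}[0,T]$ is part of $\w{\cdot}[-T,T]$, we have
\[
 e_T(\pi(\w),m)\le4\,e_{2T}(\w{\cdot}(-T),m)\,,\qquad\|\mu_{T'}(\pi(\w))-\mu_{T'}(\w)\|\le2T/T'\le\xi_T/2\,.
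\]
By Markov's inequality, the points that lie in no typical block form a set of measure $m$ at most
\[
 \frac1T+\frac{4\,\bar e_{2T}}{\ep_T}+\frac{2\,\bar e_{T'}}{\xi_T}=o(1)\,.
\]
We add \eqref{eq:low} over the typical blocks of an $m$-generic orbit, along the bounded solution for $P'$ and $\lb=\phi(m)$. On the remaining times we use the bound $M$. This gives
\[
 L(P',m,\phi(m))\ge-M\kappa-o(1)\ge-\delta'
\]
for large $T$, uniformly in $m\in C$. Hence $P'$ is $\delta'$-good, and the proof is complete.\qed

\end{document}
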